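\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\newcommand\OO{{\mathcal O}}
\newcommand\T{{\mathcal T}}
\newcommand\LL{{\mathcal L}}
\newcommand\e{{\rm e}}
\newcommand\cc{{\mathfrak c}}
\newcommand\eps{\varepsilon}
\newcommand\Jwh[2]{{\rm J}^{\rm w.h.}_{#1,#2}}
\newcommand\SL{\operatorname{SL}}
\newcommand\ord{\operatorname{ord}}
\newcommand\dep{\operatorname{dep}}
\newcommand\wt{\operatorname{wt}}
\newcommand\ob{\operatorname{ob}}
\newcommand\rk{\operatorname{rank}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\BL{\operatorname{Borch}}
\newcommand\Ex{{\mathbb E}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
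\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Counting all Borcherds products]
{Counting all Borcherds product paramodular forms of a given weight and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the logarithm of the number of holomorphic paramodular
Borcherds products of weight~$k$ and level~$N$, up to logarithmic factors,
for all large~$k$ and all~$N$. For $N\le k^{2-\eps}$ we determine it
asymptotically, and the exponent~$2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The divisor of a Borcherds product is a partition of its weight. For
example, the weight~$2$ paramodular cusp form of level~$37$ is a Borcherds
product whose divisor is
$$
10H(1,1)+4H(4,2)+2H(9,3)+H(16,4)+H(25,5)+H(12,30),
$$
where $H(D,r)$ is the Humbert surface of discriminant~$D$ and residue~$r$
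\cite[\S2]{gpy}. Proposition~\ref{weight} below assigns a weight to each
of these surfaces, and the resulting partition is
$$
2=10\cdot\tfrac1{137}+4\cdot\tfrac6{137}+2\cdot\tfrac{24}{137}
+\tfrac{48}{137}+\tfrac{120}{137}+\tfrac{24}{137}.
$$
A partition of this kind comes from a Borcherds product only if it
satisfies a system of linear equations, and the system grows with the
level. This article estimates how many partitions survive. Let $b(k,N)$
be the number of Borcherds products in the space ${\mathcal M}_k({\rm K}(N))$
of paramodular forms of weight~$k$ and level~$N$, and let $s(k,N)$ be the
number of cusp forms among them.

C.~Poor, J.~Shurman, and D.~S.~Yuen \cite{psy} gave an algorithm that finds
all the cuspidal products for a given $k$ and~$N$. It rests on a finiteness
theorem \cite[Theorem~5.2]{psy} which, as they point out, gives no
effective bound. Another approach goes through the duality theorem of
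R.~Borcherds \cite{bor} and the Eisenstein series of J.~Bruinier and
M.~Kuss \cite{bk}, and for a fixed lattice it leads to a finite problem in
integer programming. S.~Opitz and M.~Schwagenscheidt \cite{os} used this
approach to classify products of singular weight on simple lattices, and
K.~Sun, H.~Wang, and B.~Williams \cite{sww} used it to compute semigroups of
reflective products. Bruinier and M.~M\"oller \cite{bm} proved in the same
framework that the cone of primitive Heegner divisors is polyhedral.
We know of no earlier result on the rate of growth of $b(k,N)$ with the weight.

We prove three statements. First, for all positive integers $k$ and~$N$,
\begin{equation}\label{main1}
\log b(k,N)\le10\,k^{2/5}N^{4/5}
\qquad\text{and}\qquad
\log b(k,N)\le C\,k^2(\log2N)^3,
\end{equation}
with an absolute constant~$C$ (Theorems~\ref{upper1} and~\ref{upper2}).
Second, the smaller of these bounds is correct up to logarithmic factors,
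even for cusp forms. For all $k$ beyond an absolute constant and all~$N$,
\begin{equation}\label{main2}
\log s(k,N)\gg\min\{k^{2/5}N^{4/5},\ k^2(\log k)^{-24}\}
\end{equation}
(Theorem~\ref{lower2}). Third, for every $\eps>0$,
\begin{equation}\label{main3}
\log s(k,N)\sim\log b(k,N)\sim\cc(N)\,k^{2/5}N^{4/5}
\end{equation}
as $k\to\infty$, uniformly for $N\le k^{2-\eps}$ (Theorem~\ref{lower1}).
The constant $\cc(N)$ is given explicitly in~\eqref{constant}, and it lies
between $0.59$ and~$1.45$. The exponent~$2$ in the range of uniformity is
optimal, because \eqref{main1} shows that \eqref{main3} is false for
$N\ge k^2(\log k)^4$. No arithmetic condition is imposed on~$N$. As a
consequence, when $N\le k^{2-\eps}$ all the Borcherds products, cuspidal or
not, can be listed in time $b(k,N)^{1+o(1)}$.

The right side of \eqref{main3} is what the method of G.~H.~Hardy and
S.~Ramanujan \cite{hr} gives when the linear equations are ignored. The main
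difficulty is to solve those equations in nonnegative integers at negligible
cost, uniformly in the level. Our tool is a rounding theorem
(Theorem~\ref{rounding}): a real Jacobi form of index~$N$ with a pole of
order $O(\log 2N)$ can be made integral by changing each polar coefficient
by $O(N^\eps)$.

Sections~\ref{secJ} and~\ref{secB} give background on Jacobi forms and
Borcherds products. Section~\ref{secU} proves the upper bounds.
Section~\ref{secD} writes Jacobi forms of large index in terms of forms of
small index, and section~\ref{secR} uses this to prove the rounding theorem.
Section~\ref{secO} estimates the obstruction to prescribing a polar part.
Section~\ref{secL} proves the lower bounds. Section~\ref{secA} gives the
algorithm and says what remains open.

Implied constants are absolute unless we say otherwise. We write
$\e(w)=e^{2\pi iw}$, $q=\e(\tau)$, $\zeta=\e(z)$, and
$\sigma_\nu(N)=\sum_{d\mid N}d^\nu$. Recall that
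$\sigma_{-1}(N)\ll\log\log10N$.

\section{Jacobi forms\label{secJ}}

Our references are \cite{ez,gsz,bru}.

\subsection{Depth and polar parts}

Let $\Jwh{k_o}N$ be the space of weakly holomorphic Jacobi forms
$\psi=\sum c(n,r)q^n\zeta^r$ of even weight~$k_o$ and index~$N$. We append
$(\Z)$ or~$(\R)$ to restrict the coefficients. The space has a basis with
rational coefficients, so it is stable under conjugation of coefficients by
automorphisms of~$\C$. For $t=(n,r)$ put
$$
f_t(\lambda)=n+r\lambda+N\lambda^2.
$$
The valuation $\ord(\psi;\lambda)$ of \cite{gsz} is the minimum of
$f_t(\lambda)$ over the support of~$\psi$. It has period~$1$ in
$\lambda\in\R$ and it takes products to sums. The {\em depth\/} of~$\psi$ is
$\dep\psi=-\min_\lambda\ord(\psi;\lambda)$. Depth is subadditive on products,
it is unchanged by $z\mapsto2z$, and for $N=0$ it is the order of the pole at
the cusp.

Let $N\ge1$. Two pairs $t$ are equivalent if their polynomials $f_t$ differ by
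an integral translation of~$\lambda$. A class is determined by $r\bmod2N$
together with
$$
x(t)=r^2/4N-n=-\min_\lambda f_t(\lambda).
$$
The coefficient $c(t)=c(t;\psi)$ depends only on the class of~$t$, and it is
even under $r\mapsto-r$. Let $\T$ be the set of classes with $x(t)>0$. At most
$2N(X+1)$ of them have $x(t)\le X$. We represent $\T/\pm$ by pairs with
$0\le r\le N$. The size of the orbit of $(n,r)$ under~$\pm$ is
$$
\omega_r=1\ \text{ if $N\mid r$},\qquad\omega_r=2\ \text{ otherwise}.
$$
A {\em polar datum\/} is a finitely supported even function on~$\T$. The
{\em polar part\/} of~$\psi$ is the restriction of $c$ to~$\T$. For $\ell\ge1$
put $\ell t=(\ell^2n,\ell r)$. This is well defined on classes, it multiplies
$x$ by~$\ell^2$, and it is at most $\ell$-to-one.

Write $\psi=\sum_{r\bmod2N}h_r\theta_{N,r}$, where
$\theta_{N,r}=\sum_{s\equiv r\,(2N)}q^{s^2/4N}\zeta^s$. Then $h_r$ is the
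sum of $c(t)q^{-x(t)}$ over the classes with residue~$r$.

\begin{lemma}\label{shallow}
A nonzero element of $\Jwh0N$, where $N\ge1$, has depth at least $1/24$.
\end{lemma}

\begin{proof}
Otherwise $\sum_r|\eta h_r|^2$ is subharmonic, is $\SL_2(\Z)$-invariant, and
tends to~$0$ at the cusp. It vanishes by the maximum principle.
\end{proof}

\subsection{Duality}

The vector $(\theta_{N,r})_r$ transforms by the unitary Weil
representation~$\rho_N$. For
$\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\SL_2(\Z)$
with $c>0$, Poisson summation gives the classical formula
\begin{equation}\label{weil}
\rho_N(\gamma)_{r_o,r}=\frac{\e(-1/8)}{\sqrt{2Nc}}
\sum_{\substack{s\bmod2Nc\\s\equiv r\,(2N)}}
\e\Big(\frac{ar_o^2-2r_os+ds^2}{4Nc}\Big).
\end{equation}
The usual bound for quadratic Gauss sums shows that
\begin{equation}\label{gauss}
|\rho_N(\gamma)_{r_o,r}|^2\le\gcd(c,2N)/2N.
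\end{equation}

Let $k_o\in\{0,-4\}$ and $\kappa=5/2-k_o$. A {\em dual form\/} is a holomorphic
modular form $g=(g_r)$ of weight~$\kappa$ for~$\rho_N$. Its components are
$g_r=\sum a(t)q^{x(t)}$, with $a$ even. For a finitely supported function $c$
on~$\T$, put $\langle c,g\rangle=\sum_{t\in\T}c(t)a(t)$. We use two facts
(\cite[Theorem~3.1]{bor}, \cite[Theorem~1.17]{bru}). For every
$\psi\in\Jwh{k_o}N$ and every dual form~$g$,
\begin{equation}\label{residue}
\sum_{x(t)\ge0}c(t;\psi)a(t)=0.
\end{equation}
Conversely, a polar datum $c$ is the polar part of some $\psi\in\Jwh{k_o}N$ if
$\langle c,g\rangle=0$ for all dual cusp forms~$g$.

\section{Borcherds products\label{secB}}

\subsection{Admissible forms}

The {\em multiplicities\/} of $\psi\in\Jwh0N$ are
$$
m(t)=\sum_{\ell\ge1}c(\ell t),\qquad t\in\T.
$$
Call $\psi$ {\em admissible\/} if $c(t)\in\Z$ whenever $x(t)\ge0$, if $24$
divides $\sum_rc(0,r)$, and if all $m(t)$ are nonnegative. These are the
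hypotheses of the theorem of V.~Gritsenko and V.~Nikulin \cite{gn}, as stated in
\cite[Theorem~5.1]{psy}. Under them, $\BL(\psi)$ is a holomorphic paramodular
form of level~$N$ and weight $k=c(0,0)/2$, and $m(t)$ is its multiplicity on the
Humbert surface $H(4Nx(t),r)$. The map $\BL$ takes sums to products. It is
injective, because $-\psi$ is the quotient of the first two Fourier--Jacobi
coefficients of $\BL(\psi)$. Thus $b(k,N)$ is the number of admissible $\psi$
with $c(0,0)=2k$.

With $j$ the modular invariant, put
$$
\LL_{k_o,N}=j\,\Jwh{k_o}N(\Z)+24\,\Jwh{k_o}N(\Z).
$$

\begin{lemma}\label{adm}
An element of $\LL_{0,N}$ with nonnegative multiplicities is admissible.
\end{lemma}

\begin{proof}
The sum $\sum_rc(0,r)$ is the constant term of $\psi(\tau,0)$, which lies in
$j\Z[j]+24\Z[j]$. Since $E_4\equiv E_6\equiv1\bmod24$, we have
$j\equiv E_4^2E_6/\Delta=-q\,dj/dq\bmod24$. For any polynomial~$P$, the series
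$P(j)\,q\,dj/dq$ has constant term~$0$.
\end{proof}

\subsection{The weight of a Humbert surface}

This subsection makes the weight formula of \cite{bk} explicit for our
lattice. Compare also the treatment of primitive divisors in \cite{bm}.

For a prime $p$, let $\tilde\delta_p(t)$ be the density of solutions of
$y_1y_2+y_3y_4+f_t(\lambda)=0$ in~$\Z_p^5$. Let $\delta_p(t)$ be the density of
those solutions that are nonsingular modulo~$p$. The form $y_1y_2+y_3y_4$ takes
each nonzero value modulo~$p$ exactly $p^3-p$ times, and it takes the value~$0$
another $p^2$ times beyond that. Hensel's lemma therefore gives
$$
\delta_p(t)=1+\frac{\#\{\lambda\bmod p:f_t(\lambda)\equiv0\}-1}{p^2}
-\frac{\#\{\lambda\bmod p:f_t(\lambda)\equiv f_t'(\lambda)\equiv0\}}{p^4}.
$$
Thus $\delta_p(t)=(1+p^{-1})(1-p^{-2})$ if $p\mid(n,r,N)$, and
$|\delta_p(t)-1|\le p^{-2}$ otherwise. Define
\begin{equation}\label{wdef}
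w(t)=\frac{8\pi^2}{3\sqrt N}\,\omega_r\,x(t)^{3/2}\prod_p\delta_p(t),
\qquad\text{so that}\qquad
w(t)\ge\frac{16\,\omega_r\,x(t)^{3/2}}{\sqrt N}.
\end{equation}
For a polar datum $Y$ and a squarefree integer $Q$, put
$\delta_Q=\prod_{p\mid Q}\delta_p$ and
$$
\wt(Y)=\frac{8\pi^2}{3\sqrt N}\sum_{t\in\T}Y(t)x(t)^{3/2}\prod_p\tilde\delta_p(t),
\qquad
Y_Q(t)=\sum_{\ell\mid Q}\mu(\ell)Y(\ell t).
$$

\begin{proposition}\label{weight}
Let $\psi\in\Jwh0N$ have polar part~$c$. Then
$$
\tfrac12c(0,0)=\wt(c)=\sum_{t\in\T/\pm}m(t)w(t).
$$
For any polar datum~$Y$,
\begin{equation}\label{sieve}
\wt(Y_Q)=\frac{8\pi^2}{3\sqrt N}\sum_{t\in\T}Y(t)x(t)^{3/2}\delta_Q(t)
\prod_{p\nmid Q}\tilde\delta_p(t).
\end{equation}
Moreover $0<\tilde\delta_p(t)\le1+p^{-1}$, and
$\tilde\delta_p(t)\le1+3p^{-2}$ unless $p\mid(n,r,N)$.
\end{proposition}

\begin{proof}
Take the dual Eisenstein series of weight $5/2$ whose only constant term is
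$a(0,0)=1$. By \eqref{weil} and the Lipschitz formula, or by \cite{bk}, its
coefficient at $t\in\T$ is
$$
-\frac{16\pi^2x(t)^{3/2}}{3\sqrt N}\sum_{c\ge1}c^{-3}
\sum_{d\in(\Z/c)^\times}\ \sum_{\lambda\bmod c}\e(df_t(\lambda)/c).
$$
The sum over~$c$ is the singular series $\prod_p\tilde\delta_p(t)$, and so
\eqref{residue} gives $c(0,0)=2\wt(c)$. Estimating the terms with $c=p^\nu$
trivially gives $\tilde\delta_p\le1+p^{-1}$.

With $s=f_t'(\lambda)$, the equation reads $y_1y_2+y_3y_4+s^2/4N=x(t)$. A
solution is singular modulo~$p$ exactly when $p$ divides $s$ and all the~$y_i$.
Dividing these five variables by~$p$ gives a solution for a class $t'$ with
$pt'=t$. The substitution scales the measure by $p^{-5}$ and the equation
by~$p^2$. Hence
$$
\tilde\delta_p(t)=\delta_p(t)+p^{-3}\sum_{pt'=t}\tilde\delta_p(t').
$$
This gives the remaining bounds. Both $\delta_p$ and $\tilde\delta_p$ are
invariant under $t\mapsto\ell t$ for $p\nmid\ell$, so the same identity gives
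\eqref{sieve}, one prime at a time. Finally $c=m_Q$ once $Q$ is divisible by
enough primes, and letting $Q$ absorb all primes completes the proof.
\end{proof}

\subsection{Products of small weight\label{secE8}}

For a vector $v$ of the lattice ${\rm E}_8$ with $v\cdot v=2N$, the series
$\Theta_v=\sum_{y\in{\rm E}_8}q^{y\cdot y/2}\zeta^{y\cdot v}$ is a holomorphic
Jacobi form of weight~$4$ and index~$N$. Its coefficients are nonnegative, and
$f_t\ge0$ on~$\R$ for every $t$ in its support. So multiplication by $\Theta_v$
preserves nonnegativity of polar parts. In index~$0$, polar part means
principal part.

For $M\ge1$ there are integral weakly holomorphic modular forms of weights $-4$
and~$-8$,
$$
F_{-4,M}=q^{-M}+504\sigma_5(M)+O(q),\qquad
F_{-8,M}=q^{-M}+264\sigma_9(M)+O(q).
$$
They are $E_4^2/\Delta$ and $E_4/\Delta$ times polynomials in~$j$, and their
constant terms are found by pairing with $E_6$ and~$E_{10}$. The form
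$F_{-4,M}\Theta_v$ is admissible, since its sum $\sum_rc(0,r)$ is
$504\sigma_5(M)+240\sigma_3(M)$. Its Borcherds product has weight
\begin{equation}\label{e8weight}
252\sigma_5(M)+\tfrac12\#\{y\in{\rm E}_8:y\cdot y=2M,\ y\cdot v=0\}.
\end{equation}

\begin{lemma}\label{pad}
There is an absolute constant $k_1$ such that for all $N$ and all $k>k_1$,
$$
s(k,N)\ge\frac1k\sum_{0\le k'\le k-k_1}b(k',N).
$$
\end{lemma}

\begin{proof}
It suffices to find a cuspidal product of level~$N$ in every weight at
least~$k_1$, because multiplying by these gives $s(k,N)\ge b(k',N)$ for each
$k'$ in the sum.

Suppose that $2N=d_1^2+\cdots+d_\ell^2$ with $\ell\le8$ and all $d_i>0$. By
\cite[Theorem~1.1 and \S8]{gpy}, the Gritsenko lift of the theta block
$\eta^{24-3\ell}\prod_i\vartheta(\tau,d_iz)$ is a Borcherds product of weight
$12-\ell$ and level~$N$. It is a cusp form if $\ell<8$. Lagrange's theorem thus
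gives a cuspidal product of weight between $8$ and~$11$. It remains to find
products whose weights are bounded and have greatest common divisor~$1$.

Unless $N\in\{1,2,3,5,6,9\}$, the number $2N$ is a sum of five positive squares
\cite[Chapter~6]{gro}, which supplies the weight~$7$. For $N=2,5,6,9$ the same
construction supplies the pairs of weights $(11,8)$, $(8,5)$, $(9,8)$,
$(10,9)$. For $N=3$ it supplies the weight~$9$, and \eqref{e8weight} supplies
$252+37=289$. For $N=1$ it supplies the weight~$10$, and \eqref{e8weight}
supplies $252+63=315$ and $8316+378=8694$.
\end{proof}

\section{Upper bounds\label{secU}}

\subsection{Partitions}

Put $F(u)=-\log(1-e^{-u^{3/2}})$ and
$$
C_o=\int_0^\infty F(u)\,du=\Gamma(5/3)\sum_{n\ge1}n^{-5/3}=1.91\ldots.
$$
The constant in \eqref{main3} is
\begin{equation}\label{constant}
\begin{gathered}
\cc(N)=\frac53\Big(\frac3{4\pi}\Big)^{4/5}\big(C_o\,\alpha(N)\big)^{3/5},\\
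\alpha(N)=\frac1N\sum_{r=0}^N\omega_r^{-2/3}
\prod_p\Big(\frac1p\sum_{n\bmod p}\delta_p(n,r)^{-2/3}\Big).
\end{gathered}
\end{equation}
The mean of $\delta_p(n,r)$ over~$n$ is at most~$1$, so each Euler factor lies
between $1$ and $(1-p^{-2})^{-2/3}$. Hence
$2^{-2/3}\le\alpha(N)\le2(\pi^2/6)^{2/3}$, which gives the bounds for $\cc(N)$
stated in the introduction. It also follows that restricting the product to
$p\le y$ changes $\alpha(N)$ by $O(1/y)$.

Define $M_o$ by $M_o^{5/2}=9k/(16\pi^2C_o\alpha(N)\sqrt N)$. Then
\begin{equation}\label{saddle}
k=\frac{8\pi^2}3\sqrt N\,M_o^{5/2}\cdot\frac23C_o\alpha(N),\qquad
\cc(N)k^{2/5}N^{4/5}=\frac53C_o\alpha(N)M_oN.
\end{equation}

\begin{theorem}\label{upper1}
Let $P(k,N)$ be the number of nonnegative integer functions $m$ on
$\{t\in\T/\pm:x(t)\ge1/24\}$ such that $\sum m(t)w(t)\le k$. Then
$$
b(k,N)\le P(k,N)\le\exp(10\,k^{2/5}N^{4/5}).
$$
Moreover $\log P(k,N)\le(\cc(N)+o(1))k^{2/5}N^{4/5}$ as $k/\sqrt N\to\infty$.
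\end{theorem}

\begin{proof}
The multiplicities with $x(t)\ge1/24$ determine the coefficients with
$x(t)\ge1/24$, and these determine $\psi$ by Lemma~\ref{shallow}. So
Proposition~\ref{weight} gives $b(k,N)\le P(k,N)$. For every $\beta>0$,
$$
\log P(k,N)\le\beta k+\sum_{t\in\T/\pm,\ x(t)\ge1/24}F\big((\beta w(t))^{2/3}\big).
$$
Take $\beta=\sqrt N/(16M^{3/2})$. By \eqref{wdef}, and because $F$ decreases,
each of the $N+1$ values of~$r$ contributes at most
$\sum_{\nu\ge1}F(\nu/24M)\le24C_oM$. Therefore
$\log P(k,N)\le k\sqrt N/(16M^{3/2})+96NM$. The choice
$M=\frac1{16}(k/\sqrt N)^{2/5}$ gives the explicit bound.

For the last statement take $\beta=3\sqrt N/(8\pi^2M_o^{3/2})$. Fix an integer
$y\ge2$, and let $Q$ be the product of the primes up to~$y$. Then
$\prod_p\delta_p\ge(1-1/y)\delta_Q$. When $r$ and $n\bmod Q$ are fixed,
$\delta_Q$ is constant and $x$ runs through a progression of difference~$Q$. The
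first term contributes $O(\log M_o)$, and the others are bounded by an integral.
Thus
$$
\log P(k,N)\le\tfrac23C_o\alpha(N)M_oN
+C_o\big(\alpha(N)+O(1/y)\big)M_oN+O(QN\log M_o).
$$
Let $M_o\to\infty$ and then $y\to\infty$, and use \eqref{saddle}.
\end{proof}

\subsection{Sampling}

When $N$ is much larger than~$k^2$, a Borcherds product is determined by a small
random sample of its polar coefficients. The sampling argument is B.~Maurey's
\cite{pis}.

\begin{theorem}\label{upper2}
There is an absolute constant $C$ such that
$b(k,N)\le\exp(Ck^2(\log2N)^3)$ for all $k,N\ge1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{upper1} we may assume that $k\le\sqrt N$. Let $c$ be the polar
part of an admissible form with $c(0,0)=2k$. By \eqref{wdef}, both $m$ and~$c$
are supported on $\T_1=\{t\in\T:x(t)^{3/2}\le k\sqrt N/16\}$, a set with
$O(N^2)$ elements. Since $c(t)=\sum_\ell\mu(\ell)m(\ell t)$,
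\begin{equation}\label{mass}
\sum_{t\in\T}|c(t)|\frac{x(t)^{3/2}}{\sqrt N}
\le\sum_{\ell\ge1}\ell^{-2}\sum_{t\in\T}m(t)\frac{x(t)^{3/2}}{\sqrt N}\le k.
\end{equation}

For $t_o\in\T$, consider the dual Poincar\'e series of weight $5/2$ attached to
$\pm t_o$ \cite[Theorem~1.4]{bru}. It is a cusp form with coefficients
$1_{t=t_o}+1_{t=-t_o}+K(t_o,t)$. Writing $x=x(t)$ and $x'=x(t_o)$, we have
$$
|K(t_o,t)|\ll\Big(\frac x{x'}\Big)^{3/4}\sum_{c\ge1}\frac1c
\Big|J_{3/2}\Big(\frac{4\pi\sqrt{xx'}}c\Big)\Big|
\sum_{d\in(\Z/c)^\times}\sum_\pm|\rho_N(\gamma_{c,d})_{\pm r_o,r}|,
$$
where $\gamma_{c,d}$ has bottom row $(c,d)$. The Bessel function satisfies
$|J_{3/2}(u)|\ll u^{3/2}$. With \eqref{gauss} this gives, uniformly in~$t_o$,
$$
|K(t_o,t)|\ll\frac{x^{3/2}}{\sqrt N}\sum_{c\ge1}\frac{\gcd(c,2N)^{1/2}}{c^{3/2}}
\ll\sigma_{-1}(N)\frac{x^{3/2}}{\sqrt N}.
$$
By \eqref{residue}, $2c(t_o)=-\sum_tc(t)\operatorname{Re}K(t_o,t)$. For
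$t\in\T_1$ let $v_t\in\R^{\T_1}$ have entries
$-\sqrt N\operatorname{Re}K(t_o,t)/(2x(t)^{3/2})$, which are
$O(\sigma_{-1}(N))$. By \eqref{mass}, the vector $c$ is a convex combination of
$0$ and the vectors $\pm kv_t$.

Average $L$ independent samples from this combination. By Hoeffding's
inequality, for some $L\ll k^2\sigma_{-1}(N)^2\log2N$ independent of~$c$, there
is a positive probability that every coordinate of the average is within $1/3$
of the corresponding coordinate of~$c$. Such an average determines the integer
vector~$c$. Hence $b(k,N)\le(2|\T_1|+1)^L$.
\end{proof}

\section{Reduction to small index\label{secD}}

Let $\phi=\phi_{-2,1}$ and $\phi'=\phi_{0,1}/12$ be the standard weak Jacobi
forms of index~$1$. The weakly holomorphic Jacobi forms of even weight make up
the polynomial ring $\C[E_4,E_6,\Delta^{-1}][\phi,\phi']$
\cite[Theorem~9.3]{ez}. We have $\phi'(\tau,0)=1$, while $\phi$ has a double
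zero at $z=0$ and no other zero modulo $\Z\tau+\Z$.

Put $\phi''=\phi'-\phi/12$. The series $\phi=\zeta-2+\zeta^{-1}+O(q)$ and
$\phi''=1+O(q)$ are integral, and $X=\phi''/\phi$ is the first coordinate on the
Tate curve. The duplication formula \cite{sil} says that
\begin{equation}\label{dup}
\begin{aligned}
\phi(\tau,2z)&=\phi^4\cdot(4X^3+b_2X^2+2b_4X+b_6),\\
\phi''(\tau,2z)&=\phi^4\cdot(X^4-b_4X^2-2b_6X-b_8),
\end{aligned}
\end{equation}
with $b_i\in\Z[[q]]$. These two binary quartic forms in $\phi,\phi''$ have
resultant~$\Delta^2$. The same then holds for $\phi(\tau,2z)$ and
$\phi'(\tau,2z)$ as forms in $\phi,\phi'$. Two binary quartics whose resultant
is a unit generate all forms of degree at least~$7$, by Sylvester's matrix. By
induction we get the following statement, for $\phi,\phi''$ over $\Z((q))$ and
for $\phi,\phi'$ over $\C[E_4,E_6,\Delta^{-1}]$.
\begin{itemize}
\item[($*$)] For $3\le d\le6$, a form of degree $4N'+d$ is a sum of products
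$g(\tau,z)\psi(\tau,2z)$, where $g$ is a monomial of degree~$d$ and $\psi$ is a
form of degree~$N'$.
\end{itemize}
Accordingly we fix the expansion
$$
N=\sum_{e=0}^Ed_e4^e,\qquad 3\le d_e\le6\text{ for }e<E,\qquad1\le d_E\le6,
$$
obtained by repeatedly writing $N=4N'+d$. Note that $4^E\le N$.

\begin{lemma}\label{integral}
Let $k_o\in\{0,-4\}$. There is an absolute constant $C$ such that every integral
polar datum agrees on $\{x(t)>C\log2N\}$ with the polar part of an element of
$j\,\Jwh{k_o}N(\Z)$.
\end{lemma}

\begin{proof}
Let $V_N$ be the $\Z((q))$-module of formal series $\sum c(n,r)q^n\zeta^r$, with
$n$ bounded below, whose coefficients are integral, even, and constant on
classes. The orbit sums of the pairs $(0,\pm r)$ for $0\le r\le N$ form a basis.
Modulo~$q$ they are $1$ and the $\zeta^r+\zeta^{-r}$. So the monomials of
degree~$N$ in $\phi,\phi''$ also form a basis. Similarly, $V_1$ has a basis
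consisting of the integral weight~$0$ Jacobi forms $E_4^2E_6\phi/\Delta$ and
$E_4^2\Theta_v/\Delta$, where $v\cdot v=2$.

By ($*$), $V_N$ is spanned by the products $\prod_eg_e(\tau,2^ez)$, where $g_e$
is a monomial of degree~$d_e$ in these last two forms. If $k_o=-4$, multiply the
products by the unit $E_4^2/\Delta$. We obtain generators
$\psi_\nu\in\Jwh{k_o}N(\Z)$ of $V_N$ having depth at most $C\log2N$. The given
datum is an element $\sum u_\nu\psi_\nu$ of~$V_N$, with
$u_\nu\in\Z((q))=j\Z[j]\oplus\Z[[q]]$. Discarding the second component of each
$u_\nu$ affects only coefficients with $x(t)\le C\log2N$.
\end{proof}

\begin{lemma}\label{digits}
Every $\psi\in\Jwh{k_o}N$ of even weight is a finite sum of Jacobi forms
$$
f(\tau)\prod_{e=0}^Eg_e(\tau,2^ez)
$$
of weight~$k_o$, where $g_e$ is a monomial of degree~$d_e$ in $\phi,\phi'$, and
$f$ is a weakly holomorphic modular form with $\dep f\le\dep\psi+O(\log2N)$.
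\end{lemma}

\begin{proof}
We describe two steps, each of which raises the depth by at most an absolute
constant.

First, we can write $\psi=\phi'\psi_1+\phi\psi_2$ with $\psi_1,\psi_2$ of index
$N-1$. Using Jacobi--Eisenstein series, with $E_{k,0}=E_k$, take
$$
\psi_1=\psi(\tau,0)\,(E_4^2E_{4,N-1}-E_6E_{6,N-1})/1728\Delta.
$$
Then $\dep\psi_1\le\dep\psi+1$. The even function $\psi-\phi'\psi_1$ vanishes at
$z=0$, so it is divisible by~$\phi$. Since $\ord(\phi;\lambda)$ is bounded, the
quotient $\psi_2$ has depth at most $\dep\psi+O(1)$.

Second, if $N=4N'+3$ then ($*$) gives
$\psi=\sum_{\nu=0}^3g_\nu(\tau,z)\psi_\nu(\tau,2z)$, where
$g_\nu=\phi^{3-\nu}\phi'^{\,\nu}$ and $\psi_\nu$ has index~$N'$. For
$(a,b)\in\{0,\frac12\}^2$, let $U_{a,b}$ take a form $g$ of index~$m$ to
$\e(m(a^2\tau+2az))\,g(\tau,z+a\tau+b)$. These four operators are
multiplicative, they fix $\psi_\nu(\tau,2z)$, and
$\ord(U_{a,b}g;\lambda)=\ord(g;\lambda+a)$. Applying them gives four linear
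equations for the $\psi_\nu(\tau,2z)$. The matrix $(U_{a,b}g_\nu)$ does not
depend on $N$ or~$\psi$. Its determinant is nonzero, because up to nonzero
factors it is the Vandermonde determinant of the four half-period translates of
the Weierstrass function. The valuation of this determinant is bounded for
$0\le\lambda\le1$. Cramer's rule now gives $\dep\psi_\nu\le\dep\psi+O(1)$.

To remove a digit $d_e$ with $e<E$, use the first step $d_e-3$ times and then
the second step. To remove the last digit, use the first step $d_E$ times. There
are $O(\log2N)$ steps in all.
\end{proof}

\section{Rounding a Jacobi form\label{secR}}

\subsection{Dense lattices}

Here a lattice is any discrete subgroup of a Euclidean space. Its quotients are
its orthogonal projections along the spans of its sublattices. Call a lattice
{\em $B$-dense\/} if each of its quotients $\Lambda'$ has covolume
$\det\Lambda'\le B^{\rk\Lambda'}$. Equivalently, each sublattice $\Lambda''$ of
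the dual lattice has $\det\Lambda''\ge B^{-\rk\Lambda''}$.

We need the reverse Minkowski theorem of O.~Regev and N.~Stephens-Davidowitz
\cite[Theorem~1.2]{rs}: if every sublattice of a lattice $\Lambda\subset\R^d$
has covolume at least~$1$, then $\sum_{u\in\Lambda}e^{-\pi s^2|u|^2}\le3/2$ for
$s=10(\log d+2)$.

\begin{lemma}\label{dense}
\begin{enumerate}
\item If a lattice is the image of a $B$-dense lattice under a linear map of
norm at most $B'$, then it is $BB'$-dense.
\item A lattice that is a sum of $B$-dense lattices is $B$-dense.
\item If a group of isometries of $\Lambda$ acts irreducibly on
$\Lambda\otimes\Q$, then $\Lambda$ is $B$-dense for
$B=(\det\Lambda)^{1/\rk\Lambda}$.
\item If $\Lambda\subset\R^d$ is $B$-dense, then every point of its real span is
within $O(B(\log2d)^{3/2})$ of~$\Lambda$ in the maximum norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each quotient of the image is the bijective image of a quotient of the
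source under a map of norm at most~$B'$.

(2) The hypothesis passes to quotients, so it suffices to bound the covolume of
the sum. Divide out a nonzero summand and use induction on the rank.

(3) Among the nonzero sublattices that minimize $\det^{1/\rk}$ there is a unique
maximal one \cite{gra}. It is primitive and invariant, so it is~$\Lambda$. The
resulting lower bound for sublattices is the required upper bound for quotients.

(4) This is a standard Gaussian argument, as in \cite{ban}. Let
$s=10(\log d+2)B$, and for $v$ in the span put
$Z(v)=\sum_{u\in v+\Lambda}e^{-\pi|u|^2/s^2}$. Poisson summation and the reverse
Minkowski theorem, applied to the dual lattice scaled by~$B$, give
$Z(v')\le3Z(v)$ for all $v,v'$ in the span. Choose $u\in v+\Lambda$ with
probability $e^{-\pi|u|^2/s^2}/Z(v)$. Completing the square gives
$\Ex\,e^{2\pi\lambda u_i/s^2}\le3e^{\pi\lambda^2/s^2}$ for each coordinate $u_i$
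and each real~$\lambda$. So for $\lambda>0$ the event $|u_i|\ge\lambda$ has
probability at most $6e^{-\pi\lambda^2/s^2}$. Take a union bound over the $d$
coordinates.
\end{proof}

\subsection{A lattice in a product of Weil representations\label{secW}}

Fix $k_o\in\{0,-4\}$ and a power $a=2^h\ge4$ of two. Grouping the digits $d_e$
in blocks of length~$h$ gives
$$
N=\sum_{s=0}^{S-1}m_sa^{2s},\qquad 1\le m_s\le2a^2,\qquad
m_s\ge a^2-1\text{ for }s<S-1,
$$
with $S\le1+\log N/(2\log a)$. Let $D=\bigoplus_s\Z/2m_s\Z$. For a row vector
$v\in\C^D$ put
$$
T_v(\tau,z)=\eta(\tau)^{2k_o-S}\sum_{\beta\in D}v_\beta
\prod_s\theta_{m_s,\beta_s}(\tau,a^sz).
$$
This function satisfies the elliptic transformation law of index~$N$. Under the
action of weight~$k_o$ and index~$N$ we have $T_v|\gamma=T_{v\rho(\gamma)}$.
Here $\rho$ is the tensor product of the unitary representations $\rho'_{m_s}$
of $\SL_2(\Z)$ on the vectors $(\theta_{m_s,r}/\eta)_r$, twisted by the character
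of~$\eta^{2k_o}$. Choose $L$, depending only on~$a$ and divisible by $24m$ for
all $m\le2a^2$, so that all these factors are trivial on $\Gamma(L)$. Their
matrices have entries in $\K=\Q(\e(1/L))$.

Let $G=\SL_2(\Z/L\Z)$, and let $\OO$ be the ring of integers of~$\K$. Give $\K^D$
the Euclidean norm $\|v\|^2=\sum_\sigma\sum_\beta|\sigma(v_\beta)|^2$, where
$\sigma$ runs over the embeddings of~$\K$. Define
$$
W=\{v\in\K^D:v\rho(\gamma)\in\OO^D\text{ for all }\gamma\in G\}.
$$
This lattice is analogous to the Barnes--Wall lattices, with their Clifford
group symmetry \cite{nrs}. The use of a Heisenberg group to prove semistability,
as in the next proof, follows J.-B.~Bost \cite{bost}.

\begin{lemma}\label{BW}
The lattice $W$ is $\exp(O_a(\sqrt S))$-dense.
\end{lemma}

\begin{proof}
Consider the group generated by the translations of~$D$, the multiplications by
characters of~$D$, and the $L$-th roots of unity. It acts on $\OO^D$ by
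isometries. It is normalized by $\rho(G)$, as one sees on the two standard
generators of $\SL_2(\Z)$, and so it preserves~$W$. Its $\Q$-span is the full
matrix algebra $\operatorname{End}_\K(\K^D)$, so it acts irreducibly on
$W\otimes\Q$. By Lemma~\ref{dense}(3), it suffices to prove that
$\log[\OO^D:W]\ll_a\sqrt S\,|D|$.

The index is at most the product over $\gamma\in G$ of the indices of
$\OO^D\cap\OO^D\rho(\gamma)^{-1}$ in~$\OO^D$. Fix $\gamma$ and a prime
$\mathfrak p$ of~$\OO$. Only $O_a(1)$ primes contribute. The determinant of
$\rho'_{m_s}(\gamma)$ is a root of unity. So the valuations of its elementary
divisors at~$\mathfrak p$ have sum~$0$, and they are $O_a(1)$. Let $\xi_s$ be one
of these valuations chosen uniformly, independently for each~$s$. Then
$\sum_s\xi_s$ is the valuation of a uniformly chosen elementary divisor
of~$\rho(\gamma)$. The length of the local quotient module is therefore
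$$
|D|\cdot\Ex\max\Big\{0,-\sum_s\xi_s\Big\}
\le|D|\Big(\sum_s\Ex\,\xi_s^2\Big)^{1/2}\ll_a\sqrt S\,|D|.\qedhere
$$
\end{proof}

\subsection{The rounding theorem}

\begin{theorem}\label{rounding}
Let $k_o\in\{0,-4\}$ and $\eps,C_1>0$. Let $\psi\in\Jwh{k_o}N(\R)$ have depth at
most $C_1\log2N$. Then there exists $\psi'\in\Jwh{k_o}N(\Z)$ of depth
$O(\log2N)$ such that
$$
|c(t;\psi)-c(t;\psi')|\ll N^\eps\quad\text{for all }t\in\T.
$$
The implied constants depend only on $\eps$ and~$C_1$.
\end{theorem}

\begin{proof}
We keep the notation of section~\ref{secW} and choose $a$ at the end. Constants
may depend on~$C_1$, but they depend on~$a$ only where this is indicated.

\smallskip\noindent{\bf Step 1: integral forms.}
The modular functions for $\Gamma(L)$ that are holomorphic on the upper half
plane form a free $\C[j]$-module. It has a basis $\mathcal F$ consisting of
functions with coefficients in~$\K$ that are integral over $\Z[j]$. Their
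transforms under~$G$ have expansions in $\OO((q^{1/L}))$, and the Galois
conjugates of these expansions are again such functions \cite[Chapter~6]{shi}.
Let $j_\nu=q^{-\nu}+O(q)\in\Z[j]$ for $\nu\ge0$. For $f\in\mathcal F$ and
$v\in W$ put
$$
\Phi_{f,\nu}(v)=j_\nu\sum_{\gamma\in G}(f|\gamma)\,T_{v\rho(\gamma)}.
$$
This lies in $\Jwh{k_o}N$, and its coefficients lie in~$\OO$ by the definition
of~$W$. So its coefficientwise trace $\Tr\Phi_{f,\nu}(v)$ lies in
$\Jwh{k_o}N(\Z)$.

\smallskip\noindent{\bf Step 2: these forms span $\psi$.}
Apply Lemma~\ref{digits} to~$\psi$. In each summand, group the factors into $S$
blocks and take the theta decomposition of each block. The summand becomes
$\sum_\beta h_\beta T_\beta$, where $T_\beta$ corresponds to a standard basis
vector of~$\C^D$. The $h_\beta$ are modular functions for $\Gamma(L)$ whose span
is $G$-stable. Their poles have order $O(\log2N)$ at infinity, and hence at all
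cusps. Apply Cramer's rule to the matrix $(f|\gamma)$, indexed by $f\in\mathcal F$
and $\gamma\in G/\pm1$. It shows that each $h_\beta$ is a linear combination of
the $j_\nu f$ with $\nu\le\nu_o$, for some $\nu_o=O(\log2N)+O_a(1)$.

Since $\psi$ is its own average over~$G$, it is a complex linear combination of
the $\Phi_{f,\nu}(v)$ with $\nu\le\nu_o$. Since $W$ is an $\OO$-module and
$\Phi_{f,\nu}$ is $\OO$-linear, these forms have the same complex span as their
traces. Taking real parts, $\psi$ lies in the real span of the forms
$\Tr\Phi_{f,\nu}(v)$ with $\nu\le\nu_o$.

\smallskip\noindent{\bf Step 3: the norm of $\Tr\Phi_{f,\nu}$.}
Put $y=(\log a)^{-1/2}$. We claim that for $\nu\le\nu_o$, the polar part of
$\Tr\Phi_{f,\nu}(v)$ has $\ell^2$-norm $\ll_aN^{O(y)}\|v\|$.

All Galois conjugates of $\rho(\gamma)$ are unitary. So the trace is a sum of
$O_a(1)$ series of the shape
$$
A(\tau)\sum_{\mathbf r\in\Z^S}u_{\mathbf r}\,
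q^{\sum r_s^2/4m_s}\zeta^{\sum a^sr_s},\qquad A=j_\nu f'\eta^{2k_o-S}.
$$
Here $u\in\C^D$ has $|u|\le\|v\|$, we regard $u$ as a periodic function
on~$\Z^S$, and $f'$ belongs to a finite set that depends only on~$a$. The order
of the pole of~$A$ is at most some $P=O(\log2N)+O_a(1)$. For $\mathbf r\in\Z^S$
put $r=\sum a^sr_s$ and
$$
{\mathcal Q}(\mathbf r)=\sum_s\frac{r_s^2}{4m_s}-\frac{r^2}{4N}
=\sum_sm_se_s^2,\qquad e_s=\frac{r_s}{2m_s}-\frac{a^sr}{2N}.
$$
The polar coefficients are the coefficients of the negative powers of~$q$ in
$A\sum u_{\mathbf r}q^{{\mathcal Q}(\mathbf r)}$, where the sum is over the
$\mathbf r$ with a given value $r\in\{0,\dots,2N-1\}$. Only those with
${\mathcal Q}(\mathbf r)\le P$ matter. Among all these $\mathbf r$, let $R_1$ be
the largest number with a common value of~$r$, and let $R_2$ be the largest
number with a common class in~$D$. Let $R_3$ be the sum of the absolute values of
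the coefficients of the negative powers of~$q$ in~$A$. By the Cauchy--Schwarz
inequality, the $\ell^2$-norm in question is at most $R_3\sqrt{R_1R_2}\,|u|$.

To bound $R_1$, observe that $r,r_0,\dots,r_{s-1}$ determine $r_s$ modulo~$a$.
Since $m_s\le2a^2$, the sum of $e^{-ym_se_s^2}$ over such a progression is
$O(y^{-1/2})$. So $R_1\le e^{yP}O(y^{-1/2})^S$.

To bound $R_2$, put $x_s=r_s/2m_s$, which runs over a coset of~$\Z$. Adding
$(1,a,\dots,a^{S-1})$ to $(x_s)$ preserves ${\mathcal Q}$ and adds $2N$ to~$r$.
So we may fix $x_0$ in place of requiring $0\le r<2N$. Since $m_s\ge a^2/2$ for
$s<S-1$,
$$
\sum_{s<S-1}(x_{s+1}-ax_s)^2=\sum_{s<S-1}(e_{s+1}-ae_s)^2
\le6{\mathcal Q}(\mathbf r).
$$
Summing over $x_{S-1},\dots,x_1$ in turn gives $R_2\le e^{6yP}O(y^{-1/2})^S$.

To bound $R_3$, note that only the terms $q^\mu$ of $j_\nu$ with
$\mu\le S/24+O_a(1)$ contribute. For $\nu\ge1$ the function $j_\nu$ is a Hecke
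transform of~$j_1$. So for $\mu\ge1$ its coefficient is
$O(\nu^2e^{4\pi\sqrt{\mu\nu}})$, and $\sqrt{\mu\nu}\le y\nu+\mu/y$. In the other
factor $f'\eta^{2k_o-S}$, only exponents below~$\nu$ contribute. The series
$1/\eta$ has positive coefficients, and $1/\eta(iy)\le e^{O(1/y)}$. So the
absolute values of the contributing coefficients of this factor have sum at most
$\exp(2\pi y\nu+O(S/y)+O_a(1))$.

Both $yP$ and $S/y$ are $O(y\log N)+O_a(1)$. Hence each $R_i$ is
$\ll_aN^{O(y)}$, and the claim follows.

\smallskip\noindent{\bf Step 4: conclusion.}
Let $\Lambda$ be the group generated by the polar parts of the
$\Tr\Phi_{f,\nu}(v)$ with $\nu\le\nu_o$. It consists of integer vectors
supported on $\{x(t)\le P\}$, so it is a lattice in a space of dimension
$O_a(N\log2N)$. By Lemma~\ref{BW}, Step~3, and Lemma~\ref{dense}(1) and~(2), it
is $B$-dense for some $B\ll_aN^{O(y)}$. Choose $a$ so large that this exponent
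is below $\eps/2$. The theorem now follows from Step~2 and Lemma~\ref{dense}(4).
\end{proof}

\section{Obstructions\label{secO}}

\subsection{Completing a polar datum}

Let $k_o\in\{0,-4\}$ and $\kappa=5/2-k_o$.

\begin{lemma}\label{growth}
There is an absolute constant $x_o$ with the following property. For a dual cusp
form~$g$, put $|g|^2=\sum_{x(t)\le x_o}|a(t)|^2$. Then for $X\ge1$,
$$
\|g(\tau)\|\ll\big(1+(\Im\tau)^{-\kappa}\big)|g|,\qquad
\sum_{x(t)\le X}|a(t)|^2\ll X^{2\kappa-1}|g|^2.
$$
\end{lemma}

\begin{proof}
Let $B$ be the supremum of the Euclidean norm $\|g(\tau)\|$ on
$\Im\tau\ge\sqrt3/2$. Moving $\tau$ to the fundamental domain gives
$\|g(\tau)\|\le B|c\tau+d|^{-\kappa}$ for some coprime $c,d$. In particular
$\|g\|\le2^\kappa B$ on $\Im\tau=1/2$, and so
$\sum|a(t)|^2e^{-2\pi x(t)}\le4^\kappa B^2$. Apply the Cauchy--Schwarz inequality
in each component, separately to the terms with $x\le x_o$ and to those with
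$x>x_o$. This gives
$$
B\le\sqrt{x_o+1}\,|g|+O(e^{-\pi(\sqrt3-1)x_o})B.
$$
Hence $B\ll|g|$ if $x_o$ is large, and the first bound follows. For the second,
take $y=1/X$ in
$$
\sum_t|a(t)|^2e^{-4\pi x(t)y}=\int_0^1\|g(u+iy)\|^2du
\le B^2\Big(1+\sum_{c\ge1}c^{1-2\kappa}\int_\R\frac{du}{(u^2+y^2)^\kappa}\Big).
\qedhere
$$
\end{proof}

Thus truncation embeds the dual cusp forms in $\C^{\T_o}$, where
$\T_o=\{t\in\T:x(t)\le x_o\}$. For $t\in\T_o$, let $g^t$ be the orthogonal
projection of the $t$-th basis vector to this subspace. Then $|g^t|\le1$ and
$g^{-t}=g^t$, and every dual cusp form equals $\sum_{t\in\T_o}a(t)g^t$. The
{\em obstruction\/} of a finitely supported function $c$ on~$\T$ is
$$
\ob(c)=\max_{t\in\T_o}|\langle c,g^t\rangle|.
$$

\begin{proposition}\label{complete}
Let $\eps>0$, and let $c$ be an integral polar datum. Some element of
$\LL_{k_o,N}$ has polar part $c+e$, where $e$ is supported on
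$x(t)\ll_\eps\log2N$ and $|e(t)|\le\ob(c)+O_\eps(N^\eps)$.
\end{proposition}

\begin{proof}
Put $c'(t)=-\langle c,g^t\rangle$ on~$\T_o$ and $c'=0$ elsewhere. Then $c+c'$
pairs to zero with all dual cusp forms, so it is a polar part. Taking real parts
gives $\psi_1\in\Jwh{k_o}N(\R)$ with polar part $c+\operatorname{Re}c'$.
Lemma~\ref{integral} gives $\psi_2\in j\,\Jwh{k_o}N(\Z)$ such that
$\psi_1-\psi_2$ has depth $O(\log2N)$. Round $(\psi_1-\psi_2)/24$ to $\psi'$ by
Theorem~\ref{rounding}, and take $\psi_2+24\psi'$.
\end{proof}

\subsection{Random data and smooth data}

\begin{lemma}\label{random}
Let $Y$ be a random polar datum supported on $x(t)\le X$, where $X\ge1$. Suppose
that its values on $\T/\pm$ are independent and that $|Y(t)-\Ex Y(t)|\le B$. Let
$Q$ be squarefree and let $\eps>0$. With probability at least $1-\eps$,
$$
\ob(Y_Q-\Ex Y_Q)\ll_{Q,\eps}BX^{\kappa-1/2}\sqrt{\log2N}.
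$$
\end{lemma}

\begin{proof}
We have $\langle Y_Q,g\rangle=\sum_tY(t)a^*(t)$, where
$a^*(t)=\sum_{\ell\mid Q}\mu(\ell)\sum_{\ell t'=t}a(t')$. If $|g|\le1$, then
$\sum_{x(t)\le X}|a^*(t)|^2\ll_QX^{2\kappa-1}$ by Lemma~\ref{growth}. Apply
Hoeffding's inequality to each of the $O(N)$ forms~$g^t$.
\end{proof}

\begin{lemma}\label{smooth}
Let $Q$ be squarefree, and suppose that $\gcd(Q,2N)\mid R\mid2N$. Let $\chi$ be
the indicator function of the classes with prescribed values of $r\bmod R$ and of
$\delta_p(t)$ for all $p\mid Q$. Let $\varphi\in C_c^\infty(\R)$ and $A>0$. For
$M\ge1$,
$$
\ob\big(\chi(t)\varphi(x(t)/M)\big)\ll_{Q,R,\varphi,A}\sqrt N\,M^{-A}.
$$
\end{lemma}

\begin{proof}
We first show that $\chi$ is a linear combination of the functions
\begin{equation}\label{basic}
\chi_1(t)=\e(\nu r/R)\sum_{\lambda\bmod c}\e(df_t(\lambda)/c),\qquad
\nu\in\Z,\ c\mid Q,\ \gcd(c,d)=1.
\end{equation}
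The first factor lets us fix $r\bmod R$. By the Chinese remainder theorem, it
then suffices to show for each $p\mid Q$ that the sums
$\sum_{\lambda\bmod p}\e(df_t(\lambda)/p)$, for $d\bmod p$, span all functions of
$\delta_p(t)$. If $p\nmid2N$, completing the square shows that they span all
functions of $r^2-4nN\bmod p$, which determines~$\delta_p$. If $p\mid2N$, then
$r\bmod p$ is fixed and $f_t(\lambda)\equiv n+(r+N)\lambda$ for all
integers~$\lambda$. When $p\mid r+N$ the sums span all functions of $n\bmod p$,
and otherwise $\delta_p$ does not depend on~$n$. This proves the assertion. The
coefficients depend on $N$ only through $N\bmod Q$, so they are bounded.

Now let $\chi_1$ be as in \eqref{basic} and let $|g|\le1$. Put
$Z(\tau)=\sum_t\chi_1(t)a(t)\e(x(t)\tau)$. Choose $\gamma$ with bottom row
$(c,d)$, and put $r_o=-2Nc\nu/R$. Since
$f_t(\lambda)=(r+2N\lambda)^2/4N-x(t)$, formula \eqref{weil} gives
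$$
|Z(\tau)|=\sqrt{2Nc}\,\big|\big(\rho_N(\gamma)g(\tau-d/c)\big)_{r_o}\big|
=\sqrt{2Nc}\,|c\tau|^{-\kappa}\big|g_{r_o}(\gamma(\tau-d/c))\big|.
$$
The exponents of $g_{r_o}$ are positive, and they lie in
$r_o^2/4N+\Z\subset R^{-2}\Z$. Lemma~\ref{growth} and the Schwarz lemma therefore
give $|g_{r_o}(\tau')|\ll(\Im{\tau'})^{-A-\kappa}$ for all~$\tau'$, uniformly
in~$N$. Since $\Im\gamma(\tau-d/c)=\Im\tau/|c\tau|^2$, it follows that
$$
|Z((\xi+i)/M)|\ll\sqrt N\,M^{-A}(1+\xi^2)^{A+\kappa},\qquad\xi\in\R.
$$
Finally, $\varphi(u)=\int\hat\varphi(\xi)\e(u(\xi+i))\,d\xi$ for a Schwartz
function~$\hat\varphi$. The pairing of $\chi_1(t)\varphi(x(t)/M)$ with~$g$ is
$\int\hat\varphi(\xi)Z((\xi+i)/M)\,d\xi$, and the lemma follows.
\end{proof}

\subsection{Nonnegative completion}

\begin{proposition}\label{positive}
Let $\eps>0$, and let $c$ be an integral polar datum. Some element of $\LL_{0,N}$
has polar part $c+e$, where $e$ is supported on $x(t)\ll_\eps N^\eps$ and
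$$
0\le e(t)\ll_\eps(1+\ob(c))N^\eps.
$$
\end{proposition}

\begin{proof}
Let $X=CN^{\eps/4}$, with $C$ large in terms of~$\eps$. Fix a smooth function
$\varphi$ with values in $[0,1]$, equal to~$1$ on $[0,1]$ and supported in
$[-1,2]$. Round the numbers $X^3\varphi(x(t)/X)$, for $t\in\T/\pm$, independently
to adjacent integers so as to preserve their means. By Lemmas~\ref{random}
and~\ref{smooth} with $Q=R=1$, some outcome has obstruction
$O_\eps(X^2\sqrt{\log2N})$. Apply Proposition~\ref{complete} to this outcome,
with $\eps/4$ in place of~$\eps$. If $C$ is large, the correction is supported on
$x(t)\le X$ and has absolute value at most $X^3-2$. We obtain
$\psi^+\in\LL_{0,N}$ of depth at most $2X$, whose polar coefficients lie in
$[0,2X^3]$ and are at least~$1$ for $x(t)\le X$.

Now apply Proposition~\ref{complete} to~$c$, again with $\eps/4$. Adding
$\ob(c)+O_\eps(N^{\eps/4})$ copies of $\psi^+$ makes the correction nonnegative.
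\end{proof}

\section{Lower bounds\label{secL}}

\subsection{The asymptotic formula}

\begin{theorem}\label{lower1}
Let $\eps>0$. As $k\to\infty$, uniformly for $1\le N\le k^{2-\eps}$,
$$
\log s(k,N)\sim\log b(k,N)\sim\cc(N)\,k^{2/5}N^{4/5}.
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{upper1}, we need only the lower bound for $s(k,N)$. Let $M=M_o$
be as in \eqref{saddle}. Then $M\gg k^{\eps/5}$, so $N$ is bounded by a fixed
power of~$M$.

\smallskip\noindent{\bf Step 1: a random divisor.}
The geometric distribution on $\Z_{\ge0}$ with ratio $e^{-u^{3/2}}$ has mean
$\bar m(u)=1/(e^{u^{3/2}}-1)$ and entropy $H(u)=u^{3/2}\bar m(u)+F(u)$. Thus
$\int u^{3/2}\bar m=\frac23C_o$ and $\int H=\frac53C_o$, with integrals over
$(0,\infty)$. Fix a small $\eps_1>0$. Cap the geometric variable at a large
constant, and mix the result with the point mass at~$0$ by means of a smooth
cutoff in~$u$. This gives distributions $P_u$ on a fixed finite set. We reuse
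$\bar m$ and~$H$ for their mean and entropy. Then $\bar m$ is smooth, both
functions have compact support in $(0,\infty)$, and for some $\eps_2>0$,
$$
\int u^{3/2}\bar m=(1-4\eps_2)\tfrac23C_o,\qquad
\int H\ge(1-\eps_1)\tfrac53C_o.
$$

Next fix an integer $y$ that is large in terms of these choices. Let $Q$ be the
product of the primes up to~$y$, and let $R=\gcd(2N,(2y)!)$. Put
$\omega'_r=\omega_r$ if $N\le y$, and $\omega'_r=2$ if $N>y$. In both cases
$\omega'_r\ge\omega_r$, and $\omega'_r$ depends only on $r\bmod R$. Put
$$
u(t)=\big(\omega'_r\delta_Q(t)\big)^{2/3}x(t)/M,
$$
and choose $Y(t)$ with distribution $P_{u(t)}$, independently for $t\in\T/\pm$.
For any continuous $\varphi$ of compact support, Riemann sums over the
progressions $n\bmod Q$ give
\begin{equation}\label{riemann}
\sum_{t\in\T/\pm}\varphi(u(t))
=MN\Big(\big(\alpha(N)+O(1/y)\big)\int\varphi+o(1)\Big)
\end{equation}
as $k\to\infty$, uniformly in~$N$.

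\smallskip\noindent{\bf Step 2: its weight.}
By Proposition~\ref{weight},
$$
\Ex\wt(Y_Q)\le\big(1+O(1/y)\big)\frac{8\pi^2M^{3/2}}{3\sqrt N}
\sum_{t\in\T/\pm}u(t)^{3/2}\bar m(u(t))
\Big(1+\sum_{d\mid(n,N),\ d>y}\frac1d\Big).
$$
The factor $u(t)^{3/2}\bar m(u(t))$ is bounded and is supported on $x(t)\ll M$,
with constants independent of~$y$. So the terms involving $d$ contribute to the
sum at most a constant times
$$
\sum_{d\mid N,\ d>y}\frac Nd\Big(\frac Md+1\Big)\le\frac{MN}y+N\sigma_{-1}(N).
$$
By \eqref{riemann} and \eqref{saddle}, $\Ex\wt(Y_Q)\le(1-3\eps_2)k$ for
large~$k$. Since $\wt(Y_Q)\ge0$ by \eqref{sieve}, Markov's inequality shows that
$\wt(Y_Q)\le(1-2\eps_2)k$ with probability at least~$\eps_2$.

\smallskip\noindent{\bf Step 3: its obstruction.}
From here on, constants may depend on all the choices made above. For $p\mid Q$,
the value $\delta_p(\ell t)$ equals $\delta_p(t)$ if $p\nmid\ell$, and it is
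independent of~$t$ if $p\mid\ell$. So
$\Ex Y_Q(t)=\sum_{\ell\mid Q}\mu(\ell)\bar m(u(\ell t))$ is a sum of boundedly
many functions as in Lemma~\ref{smooth}, with $\varphi$ taken from a fixed finite
set. Taking $A$ large gives $\ob(\Ex Y_Q)\ll1$. By Lemma~\ref{random},
$\ob(Y_Q)\ll M^2\sqrt{\log2N}$ with probability at least $1-\eps_2/4$.

\smallskip\noindent{\bf Step 4: counting.}
The logarithm of the probability of the outcome $Y$ is a sum of $O(MN)$
independent terms of bounded variance. By Chebyshev's inequality, it is at most
$-\sum_tH(u(t))+O(\sqrt{MN})$ with probability at least $1-\eps_2/4$. This event
and the events of Steps~2 and~3 hold together with probability at least
$\eps_2/2$. By \eqref{riemann} and \eqref{saddle}, for large~$k$ the number of
outcomes in their intersection is at least
$$
\exp\big((1-2\eps_1)\,\cc(N)k^{2/5}N^{4/5}\big).
$$

For each such outcome apply Proposition~\ref{positive} to~$Y_Q$, with an exponent
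$\eps_3$ so small that $N^{4\eps_3}\ll M^{1/4}$. We get $\psi\in\LL_{0,N}$ with
polar part $Y_Q+e$. Its multiplicities are
$$
m(t)=\sum_{\gcd(\ell,Q)=1}Y(\ell t)+\sum_{\ell\ge1}e(\ell t)\ge0,
$$
so it is admissible by Lemma~\ref{adm}. Since
$\prod_p\tilde\delta_p\ll\sigma_{-1}(N)$, we have
$\wt(e)\ll\sqrt N\,M^2N^{4\eps_3}=o(k)$. Hence $\BL(\psi)$ has weight at most
$(1-\eps_2)k$. Distinct outcomes give distinct forms, because $Y_Q$ determines
$Y$ and is supported on $x(t)\gg M$, while $e$ is supported on
$x(t)\ll M^{1/4}$. Apply Lemma~\ref{pad}, and let $\eps_1$ tend to~$0$.
\end{proof}

\subsection{Large level}

For larger $N$ we use the pigeonhole principle. We keep the notation of
section~\ref{secE8}.

\begin{proposition}\label{pigeon}
There is an absolute constant $C$ with the following property. Let
$k_o\in\{0,-4\}$, let $N\ge C$, and let $M$ be an integer with
$C(\log N)^2\le M\le N^{1/10}$. There is a sum $\Theta$ of $O(\sqrt N\,M^{-5/2})$
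series $\Theta_v$ of index~$N$ such that, with $\psi^+=24F_{k_o-4,M}\Theta$, at
least $\exp(MN/C)$ forms $\psi\in\LL_{k_o,N}$ satisfy
$$
0\le c(t;\psi)\le2c(t;\psi^+)\quad\text{for all }t\in\T.
$$
\end{proposition}

\begin{proof}
There are $240\sigma_3(N)$ vectors with $v\cdot v=2N$. The sum of their series
$\Theta_v$ is the $N$-th Fourier--Jacobi coefficient of the Siegel Eisenstein
series of weight~$4$, namely $240E_{4,1}|V_N$ \cite[\S\S6--7]{ez}. Its coefficient
at $t$ is $O((4nN-r^2)^{5/2})$ when $x(t)<0$. Thus
\begin{equation}\label{average}
\text{the mean of $c(t;\Theta_v)$ over $v$ is $O(|x(t)|^{5/2}/\sqrt N)$ when $x(t)<0$.}
\end{equation}
Call $v$ good if it is orthogonal to no $y\in{\rm E}_8$ with $0<y\cdot y\le8M$.
Apply \eqref{average} to $t=(n,0)$ for $1\le n\le4M$. It shows that the
proportion of vectors that are not good is $O(M^{7/2}/\sqrt N)$, which is less
than~$1/2$.

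The term of $\Theta_v$ indexed by $y$ has
$x=-\frac12\operatorname{dist}(y,\R v)^2$, and its class depends only on
$y\bmod\Z v$. Comparison with the volume of a cylinder shows that
$\gg M^{7/2}\sqrt N$ elements of ${\rm E}_8/\Z v$ have $x>-M$. At most $\sqrt N$
of them have $x=0$. If $v$ is good then they have distinct classes, since two
with the same class can be translated so that their difference is orthogonal
to~$v$ and has square at most~$8M$. So the support of a good $\Theta_v$ contains
$\gg M^{7/2}\sqrt N$ classes with $-M<x<0$.

Let $U$ be any set of at most $c_1MN$ classes in this range, where $c_1$ is a
small absolute constant. By \eqref{average}, there is a good $v$ such that at
least half of the classes just found lie outside~$U$. Choosing
$O(\sqrt N\,M^{-5/2})$ vectors greedily, we obtain a sum $\Theta$ whose support
contains at least $c_1MN$ classes in the range. The polar part of $\psi^+$ is
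then nonnegative, and it is positive on at least $c_1MN$ classes with $0<x<M$.

Discard the $O(N\log N)$ classes on which Proposition~\ref{complete}, with
$\eps=1$, may make a correction. There remain $\gg MN$ elements of $\T/\pm$.
Apply that proposition to every datum $c$ with values in $\{0,1\}$ supported on
them, and call the result~$\psi_c$. Lemma~\ref{growth} gives
$\ob(c)\le N^{O(1)}$, so there are only $\exp(O(N(\log N)^2))$ possible
corrections. If $C$ is large, some correction is shared by at least $\exp(MN/C)$
data~$c$. Fix one of them, $c'$, and take the forms $\psi^++\psi_c-\psi_{c'}$.
\end{proof}

\begin{theorem}\label{lower2}
There is an absolute constant $C$ such that for all $k\ge C$ and all $N\ge1$,
$$
\log s(k,N)\gg\begin{cases}
k^{2/5}N^{4/5}&\text{if }k\ge C\sqrt N(\log2N)^5,\\
k^2(\log k)^{-24}&\text{otherwise}.
\end{cases}
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{lower1} we may assume that $N>k^{3/2}$. Let $c_2$ be a small
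absolute constant.

In the first case, apply Proposition~\ref{pigeon} with $k_o=0$ and
$M=\lfloor c_2(k/\sqrt N)^{2/5}\rfloor$. The resulting forms $\psi$ are admissible
by Lemma~\ref{adm}. By Proposition~\ref{weight} and \eqref{e8weight},
$$
c(0,0;\psi)\le2c(0,0;\psi^+)\ll\sqrt N\,M^{-5/2}\cdot M^5.
$$
So their Borcherds products have weight at most $k/2$, and Lemma~\ref{pad} gives
$\log s(k,N)\gg MN\gg k^{2/5}N^{4/5}$.

In the second case, put $N'=\lfloor c_2k^2(\log k)^{-26}\rfloor$. Then $N'\le N$
once $k$ is large. Apply Proposition~\ref{pigeon} at index~$N'$, with $k_o=-4$
and $M\asymp(\log k)^2$. Choose $u\in{\rm E}_8$ with $u\cdot u=2(N-N')$. The
products $\Theta_u\psi$ are distinct elements of $\LL_{0,N}$. Both $\Theta_u\psi$
and $\Theta_u(2\psi^+-\psi)$ have nonnegative polar parts. Hence $\Theta_u\psi$ is
admissible, and Proposition~\ref{weight} gives
$$
c(0,0;\Theta_u\psi)\le2c(0,0;\Theta_u\psi^+)
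\ll\sqrt{N'}\,M^{-5/2}\cdot M^9\ll\sqrt{c_2}\,k.
$$
Here we used that $c(0,0;F_{-8,M}\Theta_u\Theta_v)$ is at most
$264\sigma_9(M)+480\sigma_7(M)$. Lemma~\ref{pad} now gives
$\log s(k,N)\gg MN'\gg k^2(\log k)^{-24}$.

The two arguments may require different constants in the conditions $k\ge C$ and
$k\ge C\sqrt N(\log2N)^5$. We take the larger one. A pair $(k,N)$ that thereby
moves from the first case to the second has $N\gg k^2(\log k)^{-10}$, so for it
the first bound implies the second.
\end{proof}

\section{Borcherds product algorithm\label{secA}}

The lower bounds show that a direct search through partitions is nearly optimal
in the range of Theorem~\ref{lower1}. Let $X=(k\sqrt N/16)^{2/3}$. By
\eqref{wdef}, an admissible form with $c(0,0)=2k$ has depth at most~$X$.

\smallskip\noindent{\bf Step 1.}
For each $t\in\T/\pm$ with $1/24\le x(t)\le X$, compute a rational number $w'(t)$
between $w(t)k/(k+1)$ and~$w(t)$. This needs only the Euler factors at the primes
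that divide~$N$ or are $O(k)$.

\smallskip\noindent{\bf Step 2.}
List by backtracking the nonnegative integer functions $m$ on these classes such
that $\sum m(t)w'(t)\le k$.

\smallskip\noindent{\bf Step 3.}
For each $m$, solve the linear equations for a form $\psi\in\Jwh0N$ of depth at
most~$X$ that has these multiplicities. Use the basis of monomials in
$E_4,E_6,\phi,\phi'$ for the weak Jacobi form $\Delta^{\lceil X\rceil}\psi$. By
Lemma~\ref{shallow} there is at most one solution. Output it if it is admissible
and $c(0,0)=2k$.

\begin{corollary}
The algorithm finds every Borcherds product in ${\mathcal M}_k({\rm K}(N))$, in
time $(2kN)^{O(1)}\exp(10(k+1)^{2/5}N^{4/5})$. As $k\to\infty$ with
$N\le k^{2-\eps}$, its running time is $b(k,N)^{1+o(1)}$.
\end{corollary}

\begin{proof}
The list is complete by Proposition~\ref{weight}. Step~2 produces at most
$P(k+1,N)$ functions. Step~3 needs only expansions up to~$q^{N/4}$, so its linear
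systems have size polynomial in $k$ and~$N$. Apply Theorems~\ref{upper1}
and~\ref{lower1}.
\end{proof}

The cusp forms in the list can be recognized by \cite[Theorem~8.1]{psy}.

We have not determined the powers of the logarithms in \eqref{main1}
and~\eqref{main2} when $N$ is larger than about~$k^2$. Nor have we decided
whether \eqref{main3} holds whenever $k^2/N\to\infty$. Under that hypothesis
Theorem~\ref{upper1} gives the upper bound, and Theorem~\ref{lower2} gives the
correct order of magnitude once $k\ge C\sqrt N(\log2N)^5$.

\end{document}
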